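\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{importedtheorem}[theorem]{Imported Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\lra}[2]{\llbracket #1\rrbracket_{#2}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nnz}{nnz}

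\title{Sharp Low-Rank Approximation Guarantees\\ for Oblivious Subspace Injections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oblivious subspace injection (OSI) is an isotropic random matrix that is unlikely to shrink any vector of a fixed subspace by much. Cama\~no, Epperly, Meyer, and Tropp showed that OSIs give constant-factor guarantees for three low-rank approximation algorithms. This paper determines the worst-case errors under the OSI hypothesis, up to universal constants, for every target rank $r$, subspace dimension $m\ge r$, and injectivity $\alpha$.

For the randomized SVD and the Nystr\"om method, the approximation factor is $1+\Theta(r/(\alpha m))$. Thus constant injectivity suffices for relative error $1+\varepsilon$. The OSI property also implies spectral-norm bounds of the kind known for Gaussian matrices. For single-pass approximation of a general matrix, we introduce a corrected generalized Nystr\"om method that needs no oversampling of its second sketch. Its factor is $1+\cO(r/(\alpha^2m))$, and we prove that no method that sees only the test matrices and the sketches can do better for all OSIs.
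\end{abstract}

\section{Introduction}

Many algorithms for low-rank approximation begin by multiplying the input matrix with a random test matrix. Sparse and tensor-structured test matrices make this step fast, but they may stretch some directions by a large factor. Cama\~no, Epperly, Meyer, and Tropp~\cite{CEMT25} isolated a condition that tolerates such stretching, the \emph{oblivious subspace injection} (OSI) property. Their main theorem says that an OSI yields a low-rank approximation within a constant factor of the best one. Relative-error bounds and sharp spectral-norm bounds have so far required further assumptions on the test matrix.

\paragraph{Theory.} We show that the OSI property alone gives both kinds of bound. We also prove matching lower bounds over the whole range of parameters.

\paragraph{Design.} We add a computable correction to the generalized Nystr\"om method. The correction vanishes when the usual analysis applies. With it, both sketches can have the same size.

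\paragraph{Why it matters.} The new guarantees hold for every test matrix that is known to be an OSI, with no further random matrix analysis.

\subsection{Subspace injections and three algorithms}

Throughout, $\F\in\{\R,\mathbb{C}\}$.

\begin{definition}[Oblivious subspace injection \cite{CEMT25}]
A random matrix $\Omega\in\F^{d\times k}$ is an \emph{$(m,\alpha)$-OSI}, where $\alpha\in(0,1]$, if it has two properties.
\begin{enumerate}
\item \textbf{Isotropy.} $\E[\Omega\Omega^*]=I$.
\item \textbf{Injectivity.} For each fixed subspace $\cV\subseteq\F^d$ of dimension at most $m$, with probability at least $19/20$, every $x\in\cV$ satisfies $\norm{\Omega^*x}^2\ge\alpha\norm{x}^2$.
\end{enumerate}
\end{definition}

Let $A\in\F^{n\times d}$, and let $\Omega\in\F^{d\times k}$ and $\Psi\in\F^{n\times p}$ be test matrices. Write
\[
Y:=A\Omega,\qquad X:=\Psi^*A,\qquad Z:=\Psi^*A\Omega .
\]
The \emph{randomized SVD} (RSVD) returns $YY^\dagger A$~\cite{HMT11}. For a psd input, the \emph{Nystr\"om method} returns $Y(\Omega^*Y)^\dagger Y^*$~\cite{GM16}. The \emph{generalized Nystr\"om method} returns $YZ^\dagger X$~\cite{CW09,Nak20}.

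Let $\lra{A}{r}$ be a best rank-$r$ approximation, and set $\tau_r(A):=\norm{A-\lra{A}{r}}_\rF^2$. When $\Omega$ is an $(r,\alpha)$-OSI, \cite[Thm.~1.3]{CEMT25} bounds the squared Frobenius error of the RSVD by $(\rC/\alpha)\,\tau_r(A)$. It gives the same factor for the Nystr\"om method in the nuclear norm. For generalized Nystr\"om, the factor is $(\rC/\alpha)^2$, and $\Psi$ must be a $(k,\alpha)$-OSI. This second round of oversampling is expensive when $k\gg r$. We avoid it as follows.

\begin{definition}[Corrected generalized Nystr\"om]\label{def:cgn}
Given the injectivity parameter $\alpha$, set
\[
\Lambda:=\bigl(\tfrac{\alpha}{2}\,Y^*Y-Z^*Z\bigr)_+
\qquad\text{and}\qquad
\Ah:=Y\,(Z^*Z+\Lambda)^\dagger Z^*X,
\]
where $(\cdot)_+$ is the positive part of a self-adjoint matrix.
\end{definition}

If $\Psi$ has injectivity $\alpha/2$ on the range of $Y$, then $\Lambda=0$ and $\Ah=YZ^\dagger X$.

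\subsection{OSIs suffice for relative error and spectral-norm bounds}

\begin{theorem}[OSIs for low-rank approximation]\label{thm:main}
Fix $A\in\F^{n\times d}$, integers $1\le r\le m$, and $\alpha\in(0,1]$. Let $\Omega$ and $\Psi$ be independent $(m,\alpha)$-OSIs, and define
\[
h:=1+(m-r)+\alpha m .
\]
\begin{enumerate}
\item \textbf{Randomized SVD.} With probability at least $9/10$,
\[
\norm{A-\Ah}^2\le\frac{\rC}{\alpha h}\,\tau_r(A)
\quad\text{and}\quad
\norm{A-\lra{\Ah}{r}}_\rF^2\le\Bigl(1+\frac{\rC r}{\alpha m}\Bigr)\tau_r(A).
\]
\item \textbf{Nystr\"om.} If $A$ is psd, then with probability at least $9/10$,
\[
\norm{A-\Ah}\le\frac{\rC}{\alpha h}\,\norm{A-\lra{A}{r}}_*
\quad\text{and}\quad
\norm{A-\lra{\Ah}{r}}_*\le\Bigl(1+\frac{\rC r}{\alpha m}\Bigr)\norm{A-\lra{A}{r}}_* .
\]
\item \textbf{Corrected generalized Nystr\"om.} With probability at least $4/5$,
\[
\norm{A-\Ah}^2\le\frac{\rC}{\alpha^2h}\,\tau_r(A)
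\quad\text{and}\quad
\norm{A-\lra{\Ah}{2r}}_\rF^2\le\Bigl(1+\frac{\rC r}{\alpha^2m}\Bigr)\tau_r(A).
\]
\end{enumerate}
\end{theorem}

In parts 1 and 2, the second inequality also holds for $\Ah$ itself, because truncation can only increase these errors. In part 3, the proof also gives $\norm{A-\Ah}_\rF^2\le(\rC/\alpha^2)\,\tau_r(A)$. So the case $m=r$ recovers the factors of \cite[Thm.~1.3]{CEMT25}, with a weaker requirement on $\Psi$.

Suppose that $\alpha$ is constant. Already at $m=r$, the spectral-norm bounds gain a factor of order $r$ over what the earlier theorem implies. At $m=\cO(r/\varepsilon)$, all three approximation factors are at most $1+\varepsilon$.

\subsection{The bounds cannot be improved}

\begin{theorem}[Optimality]\label{thm:lower}
Let $\F=\R$. There is a universal constant $\rc>0$ with the following property. Fix $1\le r\le m$ and $\alpha\in(0,1]$. Take any one of the six inequalities in Theorem~\ref{thm:main}, and replace $\rC$ by $\rc$. Then there are a matrix $A$ and independent $(m,\alpha)$-OSIs for which the inequality fails with probability greater than $1/5$.

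In parts 1 and 2, this remains true without truncation. In part 3, it remains true for every procedure, possibly randomized, that computes a matrix of any rank from the data $(\Omega,\Psi,A\Omega,\Psi^*A)$ and the parameters $r,m,\alpha$.
\end{theorem}

Table~\ref{tab} collects the rates. A second pass over a general matrix saves exactly one factor of $\alpha$.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}\toprule
Algorithm & Factor in \cite{CEMT25} & Sharp factor & Sharp spectral coefficient\\ \midrule
RSVD, Nystr\"om & $\rC/\alpha$ & $1+\Theta(r/(\alpha m))$ & $\Theta(1/(\alpha h))$\\
Generalized Nystr\"om & $(\rC/\alpha)^2$ & $1+\Theta(r/(\alpha^2m))$ & $\Theta(1/(\alpha^2h))$\\ \bottomrule
\end{tabular}
\caption{\textbf{Worst-case errors with an $(m,\alpha)$-OSI.} In the last row, the earlier bound needs $\Psi$ to be a $(k,\alpha)$-OSI, and the sharp bounds refer to the corrected method.}
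\label{tab}
\end{table}

\subsection{Related work}

\paragraph{Relative error.} Whether OSIs give relative error for the RSVD was asked in \cite[Prob.~5.2]{Simons26}. Townsend \& Wang~\cite{TW26} gave a counterexample with $m=r=1$, injectivity one, and failure probability $1/2$. They also recovered near-relative bounds from injectivity on slightly larger subspaces, in the regime where $\alpha$ is close to one. Theorem~\ref{thm:main} uses a different resource: it keeps $\alpha$ fixed and increases $m$.

\paragraph{Stronger hypotheses.} Spectral-norm bounds of the form $\tau_r(A)/r$ are classical for Gaussian matrices~\cite{HMT11}. Epperly \& Webber~\cite{EW26} give a sharp analysis of rotation-invariant test matrices. Cohen, Nelson \& Woodruff~\cite{CNW16} derive spectral-norm bounds from two-sided embedding properties, and Chenakkod \& Derezi\'nski~\cite{CD26} work with a regularized spectral approximation property. Frobenius-norm bounds for the Nystr\"om method appear in \cite{CEMT26}, a study of test vectors whose quadratic forms have small variance. For a general OSI, the guarantee recorded in the recent survey~\cite{EKN26} is the one from~\cite{CEMT25}.

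\paragraph{Techniques.} Our main argument replaces a vector by an unbiased random estimate, as in Maurey's empirical method~\cite{Pis81}. Beretta et al.~\cite{BBG26} use unbiased rounding for a related purpose: it lets a Frobenius norm stand in for an uncontrolled operator norm. Nakatsukasa~\cite{Nak20} regularizes generalized Nystr\"om in a different way, for numerical stability. Our truncation step uses the relative concavity of hard thresholding, due to Liu \& Barber~\cite{LB20}.

\subsection{Outline and notation}

Section~\ref{sec:ellipsoid} extends injectivity from subspaces to ellipsoids. Section~\ref{sec:algs} deduces Theorem~\ref{thm:main}. Section~\ref{sec:lower} and Appendix~\ref{app} prove Theorem~\ref{thm:lower}.

The symbol $\norm{\cdot}$ denotes the $\ell_2$ norm or the spectral norm, and $\norm{\cdot}_*$ is the nuclear norm. We write $\preceq$ for the psd order and $T^{-*}:=(T^*)^{-1}$. Universal constants $\rc,\rC>0$ can vary between lines. Random maximizers and minimizers are chosen measurably. The OSI property applies to a random subspace that is independent of the test matrix, by conditioning. Since $h+r>m$, we have
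\begin{equation}\label{eq:hm}
\min\{r/h,\,1\}\le 2r/m .
\end{equation}

\section{Basic technical observation: OSIs are injective on ellipsoids}\label{sec:ellipsoid}

An OSI annihilates some vectors in the range of any matrix $B$ whose rank exceeds $k$. We measure the failure of injectivity on the ellipsoid $\{By:\norm{y}\le1\}$ by the \emph{defect}
\[
\Lambda(B,\Omega):=\bigl(\tfrac{\alpha}{2}\,B^*B-B^*\Omega\Omega^*B\bigr)_+ .
\]
By construction, $\frac{\alpha}{2}B^*B\preceq B^*\Omega\Omega^*B+\Lambda(B,\Omega)$.

\begin{theorem}[The defect is small]\label{thm:defect}
Let $\Omega\in\F^{d\times k}$ be an $(m,\alpha)$-OSI, let $1\le r\le m$, and fix $B\in\F^{d\times n}$. With probability at least $0.92$,
\[
\norm{\Lambda(B,\Omega)}\le\frac{\rC}{h}\,\tau_r(B)
\qquad\text{and}\qquad
\tr\Lambda(B,\Omega)\le\rC\,\tau_r(B).
\]
\end{theorem}

The worst vector in the ellipsoid depends on $\Omega$, so injectivity does not apply to it directly. We move it, by a random perturbation, into a subspace that is independent of $\Omega$. The perturbation is spread out enough for isotropy to control its sketch. We use this device twice. The first use accounts for the term $\alpha m$ in $h$.

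\begin{lemma}[OSIs have spare dimensions]\label{lem:spare}
Let $\Omega$ be an $(m,\alpha)$-OSI, and set $t:=\lfloor\alpha m/6400\rfloor$ and $\beta:=\frac34\sqrt\alpha$. For each fixed subspace $\cV$ of dimension at most $m+t$, with probability at least $0.94$, every $x\in\cV$ satisfies $\norm{\Omega^*x}\ge\beta\norm{x}$.
\end{lemma}

\begin{proof}
We may assume that $q:=\dim\cV$ exceeds $m$. Let $Q$ be an orthonormal basis of $\cV$, and let $x$ minimize $\norm{\Omega^*x}$ over unit vectors in $\cV$. Independently of $\Omega$, draw the orthogonal projector $\Pi$ onto a uniformly random $(q-m)$-dimensional subspace of $\cV$. Set $w:=\Pi x$.

Given $\Omega$, the law of $w$ is invariant under the isometries of $\cV$ that fix $x$. Hence
\[
\E[ww^*\mid\Omega]=a\,xx^*+b\,(QQ^*-xx^*),
\qquad a,b\ge0,\qquad a+(q-1)b=\frac{q-m}{q}.
\]
Minimality gives $\norm{\Omega^*x}^2\le\norm{\Omega^*Q}_\rF^2/q$, and isotropy gives $\E\norm{\Omega^*Q}_\rF^2=q$. Therefore
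\[
\E\norm{\Omega^*w}^2\le a+qb\le\frac{q-m}{q-1}\le\frac tm
\qquad\text{and}\qquad
\E\norm{w}^2\le\frac tm .
\]
By Markov's inequality, $\norm{w}+\norm{\Omega^*w}\le\sqrt\alpha/4$ except with probability $64t/(\alpha m)\le0.01$.

The vector $x-w$ lies in $\cV\cap\ker\Pi$, which has dimension $m$ and is independent of $\Omega$. So, with probability at least $0.95$,
\[
\norm{\Omega^*x}\ge\sqrt\alpha\,\norm{x-w}-\norm{\Omega^*w}\ge\sqrt\alpha-\norm{w}-\norm{\Omega^*w}.
\]
A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Write $B_1:=\lra{B}{r}$, $B_2:=B-B_1$, and $\tau:=\norm{B_2}_\rF^2$. Set $s:=m+t-r$, and note that $\max\{s,1\}\ge\rc h$. Draw a real standard Gaussian matrix $G\in\R^{n\times s}$, independent of $\Omega$. The subspace
\[
\cV:=\range(B_1)+\range(B_2G)
\]
has dimension at most $m+t$. Let $\mathcal{E}$ be the event that the conclusion of Lemma~\ref{lem:spare} holds on $\cV$. It has probability at least $0.94$. We will use the elementary implication
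\begin{equation}\label{eq:square}
0\le\beta a\le b+c\quad\Longrightarrow\quad\tfrac\alpha2a^2\le b^2+8c^2,
\end{equation}
which follows from $(b+c)^2\le\frac98b^2+9c^2$.

\emph{The norm.} Let $y$ maximize $\beta\norm{By}-\norm{\Omega^*By}$ over unit vectors. It depends on $\Omega$ but not on $G$. Define
\[
w:=B_2(s^{-1}GG^*-I)\,y,
\]
where $s^{-1}GG^*$ means zero if $s=0$. Then $By+w\in\cV$. On the event $\mathcal{E}$,
\[
\beta\norm{By}-\norm{\Omega^*By}\le\norm{w}+\norm{\Omega^*w}=:\eta .
\]
By the choice of $y$, the same bound holds for every unit vector. Thus \eqref{eq:square} gives $\norm{\Lambda(B,\Omega)}\le8\eta^2$.

For a real standard Gaussian vector $g$ and a fixed matrix $M$, Wick's formula gives
\[
\E\norm{M(gg^*-I)y}^2=\norm{M}_\rF^2+\norm{M\bar y}^2\le2\norm{M}_\rF^2 .
\]
The vector $w$ is an average of $s$ independent centered terms of this form. Apply the formula given $\Omega$, with $M=B_2$ and with $M=\Omega^*B_2$. Since $\E\norm{\Omega^*B_2}_\rF^2=\tau$, we obtain $\E\eta^2\le8\tau/\max\{s,1\}$; the case $s=0$ is immediate. Hence $\eta^2\le\rC\tau/h$ with probability at least $0.99$.

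\emph{The trace.} On $\mathcal{E}$, injectivity on $\range(B_1)$ shows that, for every $z$,
\[
\beta\norm{Bz}\le\norm{\Omega^*Bz}+\norm{B_2z}+\norm{\Omega^*B_2z}.
\]
By \eqref{eq:square},
\[
\tfrac\alpha2B^*B-B^*\Omega\Omega^*B\preceq16\,(B_2^*B_2+B_2^*\Omega\Omega^*B_2).
\]
The right side is psd, so its trace bounds $\tr\Lambda(B,\Omega)$. That trace has mean $32\tau$, so it is at most $3200\tau$ with probability at least $0.99$. The three failure probabilities sum to $0.08$.
\end{proof}

\section{Low-rank approximation via OSIs}\label{sec:algs}

This section proves Theorem~\ref{thm:main}. We abbreviate $\tau:=\tau_r(A)$.

\subsection{The randomized SVD}

Let $P:=YY^\dagger$, and apply Theorem~\ref{thm:defect} to $B=A^*$. We have $\frac\alpha2AA^*\preceq YY^*+\Lambda(A^*,\Omega)$. Conjugating by $I-P$ removes the term $YY^*$. Taking the norm and the trace, we find that
\begin{equation}\label{eq:rsvd}
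\norm{(I-P)A}^2\le\frac{\rC\tau}{\alpha h}
\qquad\text{and}\qquad
\norm{(I-P)A}_\rF^2\le\frac{\rC\tau}{\alpha}
\end{equation}
with probability at least $0.92$. The first bound is the spectral-norm claim.

Write $\lra{A}{r}=AQ$, where $Q$ is an orthogonal projector of rank at most $r$. By the Pythagorean theorem, $\lra{PA}{r}$ is a best Frobenius-norm approximation of $A$ among rank-$r$ matrices with columns in $\range(P)$. Therefore
\[
\norm{A-\lra{PA}{r}}_\rF^2\le\norm{A-PAQ}_\rF^2=\tau+\norm{(I-P)AQ}_\rF^2
\le\tau+\frac{\rC\tau}{\alpha}\min\Bigl\{\frac rh,1\Bigr\}.
\]
The last step uses both bounds in \eqref{eq:rsvd}. Now \eqref{eq:hm} gives part 1.

\subsection{Nystr\"om approximation}

We use the standard correspondence with the RSVD~\cite{GM16}. The Nystr\"om approximation equals $A^{1/2}PA^{1/2}$, where $P$ projects onto $\range(A^{1/2}\Omega)$. In particular, $A\succeq\Ah\succeq\lra{\Ah}{r}$. It follows that
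\[
\norm{A-\Ah}=\norm{(I-P)A^{1/2}}^2
\qquad\text{and}\qquad
\norm{A-\lra{\Ah}{r}}_*=\norm{A^{1/2}-\lra{PA^{1/2}}{r}}_\rF^2 .
\]
Since $\tau_r(A^{1/2})=\norm{A-\lra{A}{r}}_*$, part 2 is part 1 applied to $A^{1/2}$.

\subsection{Corrected generalized Nystr\"om approximation}

The correction in Definition~\ref{def:cgn} is the defect $\Lambda=\Lambda(Y,\Psi)$. The analysis uses a second defect:
\[
\Lambda_0:=\Lambda(\widetilde A^*,\Omega),\qquad\text{where}\quad\widetilde A:=\begin{bmatrix}A\\X\end{bmatrix}.
\]

\begin{lemma}[Deterministic error bound]\label{lem:det}
In the spectral norm and in the Frobenius norm,
\[
\norm{A-\Ah}_\bullet\le\frac4\alpha\bigl(\norm{\Lambda_0^{1/2}}_\bullet+\norm{\Lambda^{1/2}}_\bullet\bigr).
\]
\end{lemma}

\begin{proof}
If $KK^*\preceq MM^*$, then $K=MS$ for a contraction $S$. Apply this fact to the inequality $\frac\alpha2\widetilde A\widetilde A^*\preceq\widetilde A\Omega\Omega^*\widetilde A^*+\Lambda_0$. We get $S,S'$ with spectral norm at most $\sqrt{2/\alpha}$ such that
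\[
\begin{bmatrix}A-YS\\X-ZS\end{bmatrix}=\widetilde A-\widetilde A\Omega S=\Lambda_0^{1/2}S'.
\]
So both $\norm{A-YS}_\bullet$ and $\norm{X-ZS}_\bullet$ are at most $\sqrt{2/\alpha}\,\norm{\Lambda_0^{1/2}}_\bullet$. Next, set
\[
G:=\begin{bmatrix}Z\\\Lambda^{1/2}\end{bmatrix}
\qquad\text{and}\qquad
\widehat S:=G^\dagger\begin{bmatrix}X\\0\end{bmatrix}.
\]
Then $\Ah=Y\widehat S$ and $\frac\alpha2Y^*Y\preceq G^*G$. Moreover,
\[
G(\widehat S-S)=GG^\dagger\begin{bmatrix}X-ZS\\-\Lambda^{1/2}S\end{bmatrix}.
\]
Since $GG^\dagger$ is an orthogonal projector,
\[
\norm{Y(\widehat S-S)}_\bullet\le\sqrt{2/\alpha}\,\norm{G(\widehat S-S)}_\bullet
\le\frac2\alpha\bigl(\norm{\Lambda_0^{1/2}}_\bullet+\norm{\Lambda^{1/2}}_\bullet\bigr).
\]
Add the bound for $A-YS$.
\end{proof}

Let $A_2:=A-\lra{A}{r}$. By isotropy and Markov's inequality, with probability at least $0.98$,
\[
\tau_r(Y)\le\norm{A_2\Omega}_\rF^2\le100\tau
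\qquad\text{and}\qquad
\tau_r(\widetilde A)\le\tau+\norm{\Psi^*A_2}_\rF^2\le101\tau .
\]
The matrix $Y$ is independent of $\Psi$, and $\widetilde A$ is independent of $\Omega$. So Theorem~\ref{thm:defect} applies conditionally to each defect. With probability at least $1-0.02-2(0.08)>4/5$, Lemma~\ref{lem:det} gives
\begin{equation}\label{eq:gn}
\norm{A-\Ah}^2\le\frac{\rC\tau}{\alpha^2h}
\qquad\text{and}\qquad
\norm{A-\Ah}_\rF^2\le\frac{\rC\tau}{\alpha^2}.
\end{equation}
Truncation converts these two bounds into a relative-error bound.

\begin{lemma}[Truncation to twice the rank]\label{lem:trunc}
For any matrices $A,\Ah$ of the same size,
\[
\norm{A-\lra{\Ah}{2r}}_\rF^2\le\tau_r(A)+4\rho^2,
\qquad\text{where}\quad\rho^2:=\min\bigl\{3r\norm{A-\Ah}^2,\ \norm{A-\Ah}_\rF^2\bigr\}.
\]
\end{lemma}

\begin{proof}
Put $B:=\lra{\Ah}{2r}$ and $D:=\lra{A}{r}-B$, and use the real trace inner product. We first verify the relative concavity inequality of \cite{LB20}:
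\begin{equation}\label{eq:concave}
2\langle D,\Ah-B\rangle\le2^{-1/2}\norm{D}_\rF^2 .
\end{equation}
Let $\sigma_i$ be the singular values of $\Ah$, padded with zeros. The matrix $W:=B+\sqrt2(\Ah-B)$ has singular values $\sigma_i$ for $i\le2r$ and $\sqrt2\sigma_i$ for $i>2r$. Each value of the second kind has square at most $\sigma_i^2+\sigma_{i+r}^2$ for every $i\le r$. Hence the $r$ largest squared singular values of $W$ sum to at most $\norm{B}_\rF^2$. By the Eckart--Young theorem,
\[
\norm{\lra{A}{r}-W}_\rF^2\ge\norm{W}_\rF^2-\norm{B}_\rF^2=\norm{W-B}_\rF^2 .
\]
Expanding the left side gives \eqref{eq:concave}. Since $D$ has rank at most $3r$, we also have $\langle D,A-\Ah\rangle\le\rho\norm{D}_\rF$. Thus
\[
\norm{A-B}_\rF^2-\tau_r(A)=2\langle D,A-B\rangle-\norm{D}_\rF^2
\le2\rho\norm{D}_\rF-(1-2^{-1/2})\norm{D}_\rF^2\le4\rho^2.\qedhere
\]
\end{proof}

Combine \eqref{eq:gn}, Lemma~\ref{lem:trunc}, and \eqref{eq:hm} to obtain part 3. This completes the proof of Theorem~\ref{thm:main}.

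\begin{remark}[The uncorrected method]
Suppose that $\Psi$ is a $(k,\alpha)$-OSI, as in \cite{CEMT25}. Then $\Lambda=0$ with probability at least $0.95$, and the proof gives the bounds of part 3 for $YZ^\dagger X$. The last remark of \cite[Sec.~2.5]{CEMT25} asks for a method that avoids the second oversampling and keeps the accuracy of $YZ^\dagger X$. Definition~\ref{def:cgn} does so in a precise sense: it has the guarantee without oversampling, and it equals $YZ^\dagger X$ whenever $\Psi$ has injectivity $\alpha/2$ on $\range(Y)$.
\end{remark}

\subsection{Computational consequences}

\paragraph{Sparse test matrices.} Beretta et al.~\cite{BBG26} prove that a real SparseStack matrix is an $(m,\rc)$-OSI with $\cO(m)$ columns and $\cO(\sqrt{\log(\mathrm{e}m)})$ nonzeros per row. By part 3, one pass over $A$ yields a rank-$2r$ matrix, in factored form, with squared Frobenius error at most $(1+\varepsilon)\tau_r(A)$. The operation count is
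\[
\cO\bigl(\nnz(A)\sqrt{\log(\mathrm{e}r/\varepsilon)}+(n+d)\,r^2/\varepsilon^2\bigr).
\]

\paragraph{Tensor-structured test matrices.} A Khatri--Rao matrix of order $\ell$, whose base distribution has fourth-moment constant $\rC_\nu$, is an $(m,1/2)$-OSI with $\cO(\rC_\nu^\ell m)$ columns \cite[Sec.~5.3]{CEMT25}. So $k=p=\cO(\rC_\nu^\ell r/\varepsilon)$ suffices for the same error. The earlier analysis of generalized Nystr\"om takes $p=\cO(\rC_\nu^{2\ell}r)$ to reach a constant factor.

\paragraph{Preconditioning.} Let $A\ne0$ be psd, let $\mu>0$, and set $r:=\lceil2\tr[A(A+\mu I)^{-1}]\rceil$. At most $r$ eigenvalues of $A$ exceed $\mu$, and the others sum to at most $\mu r$. For any $(2r,\alpha)$-OSI, part 2 gives
\[
\Ah+\mu I\preceq A+\mu I\preceq(1+\rC/\alpha)(\Ah+\mu I)
\]
with probability at least $9/10$. A guarantee of this kind is known for Gaussian test matrices~\cite{FTU23}.

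\section{Lower bounds}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. The Nystr\"om approximation of $A^*A$ is $A^*YY^\dagger A$, so part 2 follows from part 1. Throughout, $K$ is a large universal integer, fixed before the other constants. The parameters $M$ and $N$ tend to infinity with everything else fixed, and $o(1)$ refers to this limit.

\subsection{Background and two reductions}

\begin{importedtheorem}[Gaussian and Haar matrices]\label{imp}
Let $G\in\R^{a\times b}$ be standard Gaussian.
\begin{enumerate}
\item If $a\ge b$, then with probability at least $1-2\mathrm{e}^{-u^2/2}$ all singular values of $G$ lie within $\sqrt b+u$ of $\sqrt a$ \cite[Thm.~II.13]{DS01}.
\item For a fixed matrix $S$, we have $\E\norm{GS}\le\sqrt a\,\norm{S}+\norm{S}_\rF$ \cite[Prop.~10.1]{HMT11}.
\item For fixed $a,b$, an $a\times b$ corner of an $N\times N$ Haar orthogonal matrix, multiplied by $\sqrt N$, converges to $G$ in total variation \cite{DEL92}.
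\end{enumerate}
\end{importedtheorem}

\paragraph{Restoring isotropy.} Suppose that $0.999\,\E[\Omega\Omega^*]\preceq I$. With probability $0.001$, replace $\Omega$ by $[w\ 0\ \cdots\ 0]$, where $w$ is centered Gaussian with covariance $1000\,(I-0.999\,\E[\Omega\Omega^*])$. The result is isotropic, and each probability changes by at most $0.001$. It therefore suffices to construct test matrices that satisfy this moment bound and are injective with probability $0.96$.

\paragraph{Reflection.} Replace $(A,\Psi)$ by $(LA,L\Psi)$, where $L$ is an independent Haar orthogonal matrix. Let $P$ project onto the range of $[\Psi\ \,Y]$, and let $P_0$ be this projector before the rotation. The inputs $A$ and $(2P-I)A$ produce the same data $(\Omega,\Psi,Y,X)$. They also have the same joint law with the data, since $(2P-I)L=L(2P_0-I)$ and $L$ is Haar. Thus a procedure has the same failure probability on both.

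\subsection{Injectivity bounded away from zero}\label{sec:gauss}

Suppose that $\alpha\ge\alpha_0$, where the universal constant $\alpha_0$ is chosen below. Take $k=Km$ and
\[
A:=\diag(I_r,\sqrt{k/N}\,I_N),\qquad\text{so that}\quad\tau_r(A)=k .
\]
Let $\Omega,\Psi$ be independent, with $k$ columns and iid centered Gaussian entries of variance $1/(0.999k)$. For large $K$, they have injectivity one on each $m$-dimensional subspace with probability $0.99$.

Rescale so that the variance is $1/k$, and let $G_0$ be the first $r$ rows of $\Omega$. Then $Y^*Y=G_0^*G_0+I+o(1)$ in probability, and $\norm{G_0}^2\le2$ with probability $0.999$. On these events, the leading $r\times r$ block of $YY^\dagger$ has norm at most $2/3+o(1)$. Given $Y$, the matrix $P-YY^\dagger$ projects onto a uniformly random $k$-dimensional subspace of $\range(Y)^\perp$. Hence $\E\norm{(P-YY^\dagger)A}_\rF^2=o(1)$. As $P$ has rank $2k$, the last $N$ columns of $(I-P)A$ have squared Frobenius norm $k-o(1)$. So, with probability $0.99$,
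\[
\norm{(I-P)A}^2\ge1/4\qquad\text{and}\qquad\norm{(I-P)A}_\rF^2\ge k+r/4 .
\]
The RSVD errors are at least this large. Every matrix is at distance at least $\norm{(I-P)A}_\bullet$ from one of $A$ and $(2P-I)A$. By reflection, every procedure has errors this large with probability $0.49$, for some fixed rotation $L$. Since $h\ge\alpha_0m$, all the claims follow in this regime.

\subsection{Small injectivity: The hard instance}

We build test matrices that shrink $j$ of the leading directions by a factor $\gamma\approx\sqrt\alpha$. A small part of the tail of $A$ shifts the core $Z$ in these directions by a constant, and we hide the sign of the shift. Recovering $A$ undoes the shrinkage on both sides, which magnifies the ambiguity by $\gamma^{-2}$.

Fix $\gamma\in(0,1/2]$ and $b:=1/20$. There is one case for each norm:
\[
\text{spectral: }\ j=1,\ \ \ell=K\lceil1+m-r+\gamma^2m\rceil;
\qquad
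\text{Frobenius: }\ j=r,\ \ \ell=Km .
\]
Set $k:=\ell+Km\le3Km$. Call $\ell$ of the coordinates in $\R^k$ \emph{loud} and the rest \emph{quiet}. Let $\Pi$ project onto the loud ones. Let $J_0,J_1\in\R^{k\times j}$ consist of disjoint sets of loud standard basis vectors. Let $J\in\R^{k\times r}$ consist of $J_0$ followed by $r-j$ quiet standard basis vectors. Define
\[
D:=\Pi+\sqrt{\ell/k}\,(I-\Pi),\qquad E:=\diag(I_j,0_{r-j}),\qquad\Gamma:=\gamma E+(I-E).
\]
Fix a sign $\varrho\in\{\pm1\}$, and draw the following objects independently.
\begin{itemize}
\item The matrices $T,T_1,T_2$ are uniform, for Lebesgue measure, among $r\times r$ matrices with singular values in $[1/2,1]$.
\item The matrix $H\in\R^{k\times j}$ has iid $\mathcal{N}(0,1/\ell)$ entries in its loud rows and zeros elsewhere. We condition on $\norm{H}\le2$ and $\sigma_{\min}((I-J_0J_0^*)H)\ge1/2$. This event has probability at least $0.999$ because $\ell\ge Kj$.
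\item For $a\in\{1,2\}$ and $i\le5$, the matrix $O_{ai}\in\R^{N\times k}$ is uniform among matrices with orthonormal columns.
\end{itemize}
Put $F_1:=(\varrho J_0+J_1)^*$, $F_2:=(J_0+H)^*$, and $\Delta_a:=b^2F_a^*F_a$. Each $\Delta_a$ is supported on the loud coordinates and has norm at most $9/400$. Let $i=1,\dots,4$ enumerate the sign pairs $(\xi,\xi')$, and define
\[
\Sigma_{1i}:=(1+\xi/4)(I-\Delta_1)+4\xi'\Delta_1,
\qquad
\Sigma_{2i}:=I-\Delta_2+4\xi\Delta_2+\tfrac14\xi'(I-\Pi).
\]
Averaging over the signs gives
\begin{equation}\label{eq:avg}
\frac14\sum_{i=1}^4\Sigma_{ai}=I-\Delta_a
\qquad\text{and}\qquad
\frac14\sum_{i=1}^4\Sigma_{2i}\otimes\Sigma_{1i}=I\otimes I-\Pi\otimes\Delta_1 .
\end{equation}
A fifth block serves as padding:
\[
\Sigma_{a5}:=I+4\Delta_a-(\ell/N)\,D^{-1}(J\Gamma T_a^*T_a\Gamma J^*+F_a^*F_a)D^{-1}.
\]
For large $N$, every $\Sigma_{ai}$ has its eigenvalues in $[1/2,3/2]$. The instance is
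\[
A:=\diag\bigl(MT,\ bI_j,\ \sqrt{\ell/(4N)}\,I_{4N},\ 0_N\bigr),
\qquad
\Omega_a:=\begin{bmatrix}T_a\Gamma J^*\\F_a\\\bigl(\sqrt{N/\ell}\;O_{ai}\Sigma_{ai}^{1/2}D\bigr)_{i=1}^5\end{bmatrix},
\]
where the five blocks are stacked. Given $(\varrho,T,H)$, the matrix $A$ is fixed and $\Omega_1,\Omega_2$ are independent. Also,
\begin{equation}\label{eq:tau}
\tau_r(A)=\ell+jb^2\le2\ell .
\end{equation}

\begin{lemma}[The hard test matrices are injective]\label{lem:hard}
There is a universal $\rc_0\in(0,1]$ such that the following holds for all large $N$, given any $(\varrho,T,H)$. Each $\Omega_a/4$ has second moment at most $I$. On each fixed subspace of dimension at most $m$, it has injectivity $\rc_0\gamma^2$ with probability at least $0.96$.
\end{lemma}

The proof is in Appendix~\ref{app}. Set $\alpha_0:=\rc_0/4$. For $\alpha<\alpha_0$, choose $\gamma^2:=\alpha/\rc_0$. Then $\ell\le\rC h$ in the spectral case. A known rescaling affects neither the RSVD nor the information in the data, so we compute with $\Omega=\Omega_1$ and $\Psi=\Omega_2$.

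Introduce the $r\times r$ matrices
\[
Y_0:=TT_1\Gamma,\qquad X_0:=\Gamma T_2^*T,\qquad Z_0:=\Gamma T_2^*TT_1\Gamma .
\]
The first identity in \eqref{eq:avg} and the definition of $\Sigma_{a5}$ give
\begin{equation}\label{eq:gram}
\begin{gathered}
Y^*Y=M^2JY_0^*Y_0J^*+D^2,\qquad XX^*=M^2JX_0X_0^*J^*+D^2,\\
\Omega^*\Omega=\Psi^*\Psi=(5N/\ell)D^2 .
\end{gathered}
\end{equation}

\subsection{Lower bound for the randomized SVD}

The first $r$ rows of $Y$ are $MY_0J^*$. By \eqref{eq:gram}, the leading $r\times r$ block of $I-YY^\dagger$ is
\[
I-M^2Y_0(M^2Y_0^*Y_0+J^*D^2J)^{-1}Y_0^*=M^{-2}\,Y_0^{-*}(J^*D^2J)Y_0^{-1}+o(M^{-2}).
\]
We have $J^*D^2J\succeq E$ and $Y_0^{-1}T=\Gamma^{-1}T_1^{-1}$. So the Gram matrix of the first $r$ columns of $(I-YY^\dagger)A$ dominates $\gamma^{-2}T_1^{-*}ET_1^{-1}-o(1)$. The matrix $T_1^{-*}ET_1^{-1}$ has $j$ eigenvalues of size at least one. The $4N$ small singular values of $A$ contribute a further $\ell-o(1)$ to the squared Frobenius error. Thus, for every realization,
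\[
\norm{A-YY^\dagger A}^2\ge\gamma^{-2}-o(1)
\qquad\text{and}\qquad
\norm{A-YY^\dagger A}_\rF^2\ge\ell+j\gamma^{-2}-o(1).
\]
By \eqref{eq:tau}, the first quantity is at least $\rc\,\tau_r(A)/(\alpha h)$ in the spectral case. The second is at least $(1+\rc r/(\alpha m))\,\tau_r(A)$ in the Frobenius case. This proves parts 1 and 2 of Theorem~\ref{thm:lower}.

\subsection{Lower bound for every single-pass method}

\paragraph{Step 1: The core hides the sign.} Direct multiplication gives
\[
Z=MJ\widetilde ZJ^*+bJ_0J_1^*+W,
\qquad\text{where}\quad
\widetilde Z:=Z_0+\frac{\varrho b}{M}E
\]
and
\[
W:=bHF_1+\frac1{2\sqrt\ell}\sum_{i=1}^4D\,\Sigma_{2i}^{1/2}\bigl(\sqrt N\,O_{2i}^*O_{1i}\bigr)\Sigma_{1i}^{1/2}D .
\]
The matrix $W$ is independent of $(T,T_1,T_2)$. By Imported Theorem~\ref{imp}, we may replace the matrices in parentheses by independent standard Gaussians, at a cost of $o(1)$ in total variation. Given $H$, the second term of $W$ is then centered Gaussian. By \eqref{eq:avg}, its covariance is
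\[
\ell^{-1}(D^2\otimes D^2-\Pi\otimes\Delta_1),
\]
where the first factor indexes rows. This does not depend on $H$. Removing the conditioning on $H$ costs at most $0.001$, and it makes $bHF_1$ a centered Gaussian with covariance $\ell^{-1}\Pi\otimes\Delta_1$. So the law of $W$ is within $0.001+o(1)$ of a Gaussian law that does not depend on $\varrho$.

The map $(T,T_1,T_2)\mapsto(Y_0,X_0,Z_0)$ is a diffeomorphism on triples of invertible matrices, with $T=Y_0Z_0^{-1}X_0$. Hence $(Y_0,X_0,Z_0)$ has a density, which does not depend on $M$ or $N$. Translation is continuous in $L^1$, so the shift $\varrho bE/M$ changes this law by $o(1)$. For large $M,N$, the laws of
\[
\mathcal{S}:=(Y_0,X_0,\widetilde Z,W)
\]
under $\varrho=+1$ and $\varrho=-1$ are therefore within $0.003$ in total variation.

\paragraph{Step 2: Coupling the data.} Replace $(A,\Omega,\Psi)$ by $(LAR^*,R\Omega,L\Psi)$ for independent Haar orthogonal matrices $L,R$. Given the unrotated variables, $[\Psi\ \,Y]$ and $[\Omega\ \,X^*]$ are now independent, and each is uniform among matrices with its Gram matrix. By \eqref{eq:gram} and Step 1, both Gram matrices are functions of $\mathcal{S}$ alone. So the conditional law of the data given $\mathcal{S}$ does not depend on $\varrho$.

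We can therefore couple the two signs so that $\mathcal{S}$, the data, and the output $\Ah$ all agree with probability at least $0.997$. We work on this event and mark the other variables by $\pm$.

\paragraph{Step 3: The two inputs are far apart.} The matrices
\[
U:=YJ(MY_0)^{-1}\qquad\text{and}\qquad V:=X^*J(MX_0^*)^{-1}
\]
are common to both signs. In unrotated coordinates, each has leading block $I_r$, and its remaining rows have norm $o(1)$. Since $A$ is block diagonal and its other blocks are contractions,
\[
\norm{U},\norm{V}\le1+o(1)\qquad\text{and}\qquad U^*A^\pm V=MT^\pm+o(1).
\]
Now $T^\pm=Y_0(Z_0^\pm)^{-1}X_0$ and $Z_0^--Z_0^+=2bE/M$. The resolvent identity gives
\[
M(T^+-T^-)=2b\,Y_0(Z_0^+)^{-1}E\,(Z_0^-)^{-1}X_0=2b\gamma^{-2}\,(T_2^+)^{-*}E\,(T_1^-)^{-1}.
\]
The columns of $U$ lie in the range of $P$, the projector onto the range of $[\Psi\ \,Y]$. Hence $P(A^+-A^-)$ has $j$ singular values of size at least $2b\gamma^{-2}-o(1)$.

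\paragraph{Step 4: Conclusion.} In the spectral case, $\Ah$ is at distance at least $b\gamma^{-2}-o(1)$ from one of $A^\pm$. By \eqref{eq:tau}, the square of this distance exceeds $\rc\,\tau_r(A)/(\alpha^2h)$.

In the Frobenius case, consider the four matrices $A^\pm$ and $(2P-I)A^\pm$. Since $P$ has rank at most $2k$, we have $\norm{(I-P)A^\pm}_\rF^2\ge\ell-o(1)$. The mean squared distance from $\Ah$ to the four matrices is at least
\[
\tfrac12\sum_\pm\norm{(I-P)A^\pm}_\rF^2+\tfrac14\norm{P(A^+-A^-)}_\rF^2\ge\ell+rb^2\gamma^{-4}-o(1).
\]
Since $\gamma\le1/2$, this exceeds $(1+\rc r/(\alpha^2m))\,\tau_r(A)$ by \eqref{eq:tau}.

In either case, the procedure fails on at least one of the four matrices. By reflection, one of the two signs has failure probability at least $0.997/4$. The same is then true for some fixed value of $(T,H,L,R)$. For that value, $A$ is deterministic and the test matrices are independent. Restoring isotropy leaves a failure probability greater than $1/5$. This completes the proof of Theorem~\ref{thm:lower}.

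\section{Conclusion}

The OSI property gives relative-error and spectral-norm guarantees for low-rank approximation, and Theorems~\ref{thm:main} and~\ref{thm:lower} identify the exact rates. Three limits on the scope deserve mention. The single-pass relative-error bound is proved at output rank $2r$, not $r$. The single-pass lower bound concerns methods that are not told the distribution of the test matrices. Finally, the analysis assumes exact arithmetic, and we have not tested the corrected method numerically.

\appendix
\section{Proof of Lemma~\ref{lem:hard}}\label{app}

Condition on $(\varrho,T,H)$, and fix $a\in\{1,2\}$.

\paragraph{Second moment.} The $O_{ai}$ are independent and symmetric, so $\E[\Omega_a\Omega_a^*]$ is block diagonal. The first $r+j$ rows of $\Omega_a$ have squared norm at most $1+\norm{F_a}^2\le10$. Each remaining diagonal block is $\ell^{-1}\E\tr(D\Sigma_{ai}D)\,I\preceq3I$, because $\tr D^2\le2\ell$. Thus $\E[\Omega_a\Omega_a^*]\preceq16I$.

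\paragraph{Reduction to Gaussians.} Fix a subspace $\cV$ of dimension at most $m$. Write $x\in\cV$ as $(x_0,x_1,x_2)$, with $x_0\in\R^r$, $x_1\in\R^j$, and $x_2=(x_{21},\dots,x_{25})\in(\R^N)^5$. Then
\begin{equation}\label{eq:action}
\Omega_a^*x=J\Gamma T_a^*x_0+F_a^*x_1+D\sum_{i=1}^5\Sigma_{ai}^{1/2}G_ix_{2i},
\qquad G_i:=\sqrt{N/\ell}\;O_{ai}^* .
\end{equation}
Each $x_{2i}$ ranges over a fixed subspace of dimension at most $m$. By Imported Theorem~\ref{imp} and rotation invariance, we may treat the $G_i$ as having iid $\mathcal{N}(0,1/\ell)$ entries. This costs $o(1)$ in probability, uniformly in $\cV$. We may also replace $\Sigma_{a5}$ by $I+4\Delta_a$, which changes the map \eqref{eq:action} on $\cV$ by $o(1)$ in norm, in probability. Now each $\Sigma_{ai}$ commutes with $\Pi$ and is a multiple of the identity on the quiet coordinates.

Set $\nu:=\norm{\Omega_a^*x}$. It suffices to prove that $\norm{x}\le\rC\nu/\gamma$ for all $x\in\cV$. We use at most twenty events, none depending on $x$. Each has probability at least $0.999$ for a suitable choice of constants.

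\paragraph{Quiet coordinates.} At least $(K-1)m$ quiet coordinates lie outside the range of $J$. On them, only the last term of \eqref{eq:action} is present. It is a Gaussian matrix with entries of variance $1/k$, applied to a rescaling of $x_2$ by factors between $1/2$ and $2$. Imported Theorem~\ref{imp} gives $\norm{x_2}\le\rC\nu$. It also bounds the whole quiet part of that term by $\rC\norm{x_2}$. The quiet coordinates in the range of $J$ then give
\begin{equation}\label{eq:quiet}
\norm{x_2}+\norm{(I-E)T_a^*x_0}\le\rC\nu .
\end{equation}

\paragraph{Loud coordinates.} Let $w:=\sum_i\norm{\Pi G_ix_{2i}}$. We have $\sigma_{\min}((I-J_0J_0^*)F_a^*)\ge1/2$. Looking first at the loud coordinates outside $J_0$, and then at those in $J_0$, we find
\begin{equation}\label{eq:loud}
\norm{x_1}+\gamma\norm{ET_a^*x_0}\le\rC(\nu+w).
\end{equation}
Moreover, $w\le\rC(1+\sqrt{m/\ell})\norm{x_2}$. In the Frobenius case, this gives $w\le\rC\nu$, and we are done. In the spectral case, $\ell\ge\gamma^2m$, so $w\le\rC\nu/\gamma$ and $\norm{x_1}\le\rC\nu/\gamma$. It remains to bound $x_0$.

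\paragraph{The spectral case.} Let $\cV':=\{(x_0,x_2):x\in\cV\}$. Let $P'$ project onto $\cV'$, and let $P_0,P_2$ be the two coordinate projectors. Define
\[
\theta:=\tr(P_0(I-P')),\qquad\text{so that}\quad\norm{P_2P'}_\rF^2=\dim\cV'-r+\theta\le m-r+\theta .
\]
Let $u$ be the unit vector along the first column of $T_a^{-*}$. It is uniform on the sphere in $\R^r$ and independent of the $G_i$. By \eqref{eq:quiet}, we can write
\[
(x_0,x_2)=tu+e\qquad\text{with}\quad t\in\R,\quad\norm{e}\le\rC\nu .
\]

Suppose first that $\theta\ge\gamma^2r$. For a nonzero psd matrix $S$, a standard Gaussian vector $g$, and $\delta>0$, the Chernoff method gives
\[
\mathbb{P}\{g^*Sg\le\delta\tr S\}\le\mathrm{e}^{1/2}(1+1/\delta)^{-1/2}\le\sqrt{\mathrm{e}\delta}.
\]
Writing $u=g/\norm{g}$, we get $\norm{(I-P')u}^2\ge\rc\theta/r\ge\rc\gamma^2$. Since $(I-P')(tu+e)=0$, it follows that $|t|\le\rC\nu/\gamma$, and so $\norm{x_0}\le\rC\nu/\gamma$.

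Suppose instead that $\theta<\gamma^2r$. Then $\norm{P_2P'}_\rF^2\le\ell$. Decompose
\[
x_2=t\,P_2P'u+P_2P'e .
\]
The first term has norm at most $\norm{x_2}+\norm{e}\le\rC\nu$, and its direction is independent of the $G_i$. By Markov's inequality, it contributes at most $\rC\nu$ to $w$. Let $P_{2i}$ extract the block $x_{2i}$. By part 2 of Imported Theorem~\ref{imp}, $\E\norm{\Pi G_iP_{2i}P'}\le2$. So the second term contributes at most $\rC\norm{e}\le\rC\nu$. Thus $w\le\rC\nu$, and \eqref{eq:quiet} and \eqref{eq:loud} give $\norm{x_0}\le\rC\nu/\gamma$. \qed

{\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{Simons26} N.~Amsel et al. Linear systems and eigenvalue problems: Open questions from a Simons workshop. arXiv:2602.05394, 2026.
\bibitem{BBG26} L.~Beretta, S.~Bombari, M.~Glasgow, R.~A. Meyer, K.~Shin, and D.~P. Woodruff. Optimal injectivity of the SparseStack. arXiv:2611.12867, 2026.
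\bibitem{CEMT25} C.~Cama\~no, E.~N. Epperly, R.~A. Meyer, and J.~A. Tropp. Faster linear algebra algorithms with structured random matrices. arXiv:2508.21189, 2025.
\bibitem{CEMT26} C.~Cama\~no, E.~N. Epperly, R.~A. Meyer, and J.~A. Tropp. Linear algebra at exponential scale via tensor network dimension reduction. arXiv:2606.15350, 2026.
\bibitem{CD26} S.~Chenakkod and M.~Derezi\'nski. Accelerating power method with fast sketching for stronger low-rank approximation. arXiv:2605.09755, 2026.
\bibitem{CW09} K.~L. Clarkson and D.~P. Woodruff. Numerical linear algebra in the streaming model. STOC, 2009.
\bibitem{CNW16} M.~B. Cohen, J.~Nelson, and D.~P. Woodruff. Optimal approximate matrix product in terms of stable rank. ICALP, 2016.
\bibitem{DS01} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. \emph{Handbook of the Geometry of Banach Spaces}, vol.~1, 2001.
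\bibitem{DEL92} P.~Diaconis, M.~L. Eaton, and S.~L. Lauritzen. Finite de Finetti theorems in linear models and multivariate analysis. \emph{Scand. J. Statist.} 19, 1992.
\bibitem{EKN26} E.~N.~W. Epperly, D.~Kressner, and Y.~Nakatsukasa. Randomized algorithms in numerical linear algebra for scientific computing. arXiv:2610.38157, 2026.
\bibitem{EW26} E.~N. Epperly and R.~J. Webber. Sharp analysis of sketched least squares and randomized low-rank approximation. arXiv:2605.19096, 2026.
\bibitem{FTU23} Z.~Frangella, J.~A. Tropp, and M.~Udell. Randomized Nystr\"om preconditioning. \emph{SIAM J. Matrix Anal. Appl.} 44, 2023.
\bibitem{GM16} A.~Gittens and M.~W. Mahoney. Revisiting the Nystr\"om method for improved large-scale machine learning. \emph{J. Mach. Learn. Res.} 17, 2016.
\bibitem{HMT11} N.~Halko, P.-G. Martinsson, and J.~A. Tropp. Finding structure with randomness. \emph{SIAM Rev.} 53, 2011.
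\bibitem{LB20} H.~Liu and R.~F. Barber. Between hard and soft thresholding: Optimal iterative thresholding algorithms. arXiv:1804.08841, 2018.
\bibitem{Nak20} Y.~Nakatsukasa. Fast and stable randomized low-rank matrix approximation. arXiv:2009.11392, 2020.
\bibitem{Pis81} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--1981.
\bibitem{TW26} A.~Townsend and C.~Wang. Oblivious subspace injection is not enough for relative error. arXiv:2604.10215, 2026.
\end{thebibliography}}

\end{document}
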